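# Adversarially robust streaming with square-root overhead: a short proof by reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hassidim, Kaplan, Mansour, Matias and Stemmer proved that an oblivious streaming algorithm can be made adversarially robust with space overhead $O(\sqrt{\lambda\log(1/\delta)}\,\log(m/\alpha\delta))$, where $\lambda$ is the flip number. Their proof combines four theorems from differential privacy. We prove the same bound from scratch. The algorithm takes one randomized plurality vote per update. The analysis rests on the identity $(1-x)(1+x)=1-x^2$ and one application of Cauchy–Schwarz.

## 1. The theorem

Let $g$ be a real-valued function on streams of updates from $[n]\times\mathbb Z$. In each round $t=1,\dots,m$, an adversary who has seen $z_1,\dots,z_{t-1}$ chooses an update, and the algorithm then outputs $z_t$. Write $g_t$ for the value of $g$ on the first $t$ updates.

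Let $0<\alpha\le1$ and $0<\delta\le 1/2$. We keep the standing assumptions of [1]: $\log n=O(\log m)$, and the estimates of the oblivious algorithm lie in
$$Y=\{0\}\cup\{y: n^{-c}\le |y|\le n^c\}$$
for a constant $c$.

Call two reals $x,x'$ *far* if $|x-x'|>\frac{\alpha}{10}\max(|x|,|x'|)$. Let $\lambda\ge1$ be such that, in every stream, any times $t_0<\dots<t_b$ with $g_{t_{i-1}}$ far from $g_{t_i}$ for all $i$ satisfy $b\le\lambda$. Moving between far values changes $g$ by more than a factor $1+\alpha/10$. We may therefore take $\lambda$ to be the flip number $\lambda_{\alpha/10,m}(g)$ of [1, 2].

**Theorem** (the main theorem of [1]). *Suppose that $\mathcal A$ uses space $L$, and that for each fixed stream and each fixed $t\le m$, its estimate at time $t$ lies in $(1\pm\frac{\alpha}{10})g_t$ with probability at least $9/10$. Then there is an algorithm using space*
$$O\!\left(L\cdot\sqrt{\lambda\log\frac1\delta}\cdot\log\frac{m}{\alpha\delta}\right)$$
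*such that, against every adaptive adversary, with probability at least $1-\delta$ we have $z_t\in(1\pm\alpha)g_t$ for all $t\le m$.*

The hypothesis in [1], that all estimates of $\mathcal A$ are simultaneously accurate with probability $9/10$, implies ours. The theorem and its proof also apply when the adversary is confined to a class of streams, such as insertion-only streams, and $\lambda$ is measured over that class.

## 2. Previous work and what is new

Ben-Eliezer, Jayaram, Woodruff and Yogev [2] introduced the flip number and obtained overhead linear in $\lambda$. Hassidim et al. [1] obtained the bound above by hiding the random tapes of many copies of $\mathcal A$ with differential privacy. Their proof invokes the sparse vector technique [3], a private median algorithm, advanced composition [4], and the generalization theorem for differential privacy [5, 6]. The 2026 monograph [7] also presents the result as an application of differential privacy. Much better bounds are known for particular functions such as $F_2$ [8], but they use the structure of the function.

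Individual parts of this argument have been simplified or replaced.

* Jung et al. [9] gave a simpler proof of the generalization theorem.
* The target-charging technique of Cohen and Lyu [10] can replace the sparse vector technique, and they point out its use in robust streaming. Its analysis uses a simulation argument, a tail bound and advanced composition. A generalization theorem is still needed afterwards.
* Blanc [11] answers adaptive queries without differential privacy, using subsampling and mutual information. His bounds pay for every query, rather than for every change of the answer.

**What is new** is the proof; the space bound is that of [1]. To my knowledge, every earlier proof of this bound goes through both composition and generalization theorems. The proof below uses no outside result beyond the Markov and Cauchy–Schwarz inequalities. It covers all parameters at once, including $\lambda<\log(1/\delta)$.

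| Ingredient of [1] | Replacement here |
|---|---|
| Sparse vector and advanced composition | One pointwise inequality (Lemma 2) |
| Generalization theorem | One use of Cauchy–Schwarz (Lemma 3), then Markov |
| Private median | Pigeonhole among three values |

The main new step is the reflection in Lemma 2. Several other ideas are borrowed:

* Lazy rounding comes from [2], and limiting the influence of each random tape comes from [1].
* The sampling rule is the exponential mechanism [12].
* Paying only for non-default outputs is the principle behind [3, 10].
* Leave-one-out comparisons are standard in adaptive data analysis; see [11, 13].
* Changing measure by Cauchy–Schwarz is familiar from Rényi divergence [14].

## 3. The algorithm

We measure distance on a logarithmic scale. Set $d(x,y)=|\ln(x/y)|$ if $xy>0$, set $d(0,0)=0$, and set $d(x,y)=\infty$ otherwise. This satisfies the triangle inequality. Put $\gamma=-\ln(1-\alpha/10)$. Then $x$ and $y$ are far exactly when $d(x,y)>\gamma$, and $y\in(1\pm\frac\alpha{10})x$ implies $d(x,y)\le\gamma$.

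Let $\rho(y)$ be the point of $\{0\}\cup\{\pm e^{2\gamma i}:i\in\mathbb Z\}$ nearest to $y$ in the distance $d$, with ties broken away from zero. Thus $d(\rho(y),y)\le\gamma$. All outputs will lie in $Z=\rho(Y)$, a set of size $N=O(\alpha^{-1}\log n)$. Define
$$\operatorname{lazy}(z,y)=\begin{cases}z&\text{if }d(z,y)\le4\gamma,\\ \rho(y)&\text{otherwise.}\end{cases}$$

The parameters are
$$D=\ln\frac{14}{\delta},\qquad \eta=\sqrt{\frac{D}{\lambda+2}},\qquad k=\left\lceil\frac7\eta\ln\frac{2mN}{\delta}\right\rceil,$$
together with $s$, the least odd integer that is at least $15D$.

> **Algorithm.** Keep $k$ *voters*, each consisting of $s$ copies of $\mathcal A$. All $ks$ copies are independent. Set $z_0=0$. In round $t$:
>
> 1. Feed the update to every copy.
> 2. Each voter computes the median $y$ of its $s$ estimates and votes for $\operatorname{lazy}(z_{t-1},y)$.
> 3. Let $v(z)$ be the number of votes for $z$. Using fresh coins, output $z_t=z\in Z$ with probability proportional to $e^{\eta v(z)}$.

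**Space.** Write $\ell=\ln(2mN/\delta)=O(\log(m/\alpha\delta))$. Since $D=O(\ell)$, the number of copies is
$$ks=O\big((\ell/\eta+1)D\big)=O\big(\ell\sqrt{\lambda D}\big),$$
as required.

Medians and vote counts can be recomputed by scanning the copies. Step 3 can be carried out by repeatedly drawing a uniform $z\in Z$ and accepting it with probability $e^{-\eta(\max v-v(z))}$. This takes a constant number of registers of $O(\log(Nks))$ bits, which is within the bound. As in [1], scalar arithmetic and biased coin flips are treated as primitives.

## 4. Proof of correctness

By conditioning on the adversary's coins, we may assume that it is deterministic. The outputs $z_1,\dots,z_{t-1}$ then determine the first $t$ updates, and hence $g_t$.

A voter is *right* in round $t$ if its median $y$ satisfies $d(y,g_t)\le\gamma$, and *wrong* otherwise. A wrong voter has at least $s/2$ inaccurate copies. So on a **fixed** stream and in a **fixed** round, a given voter is wrong with probability at most
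$$2^s\,10^{-s/2}=(2/5)^{s/2}\le e^{-6D}.\tag{1}$$

A value is *legal* in round $t$ if a right voter could vote for it, that is, if it equals $\operatorname{lazy}(z_{t-1},y)$ for some $y\in Y$ with $d(y,g_t)\le\gamma$. Whether $z_t$ is legal depends only on $z_1,\dots,z_t$. Round $t$ is a *change* if $z_t\ne z_{t-1}$.

### Legal outputs are accurate and rarely change

**Lemma 1.**

(a) *In each round, at most three values are legal.*

(b) *Every value that is legal in round $t$ lies in $(1\pm\alpha)g_t$.*

(c) *A sequence $z_1,\dots,z_T$ of legal outputs contains at most $\lambda+1$ changes.*

*Proof.* (a) The grid has spacing $2\gamma$, so $\rho$ takes at most two values on $\{y:d(y,g_t)\le\gamma\}$. The only other candidate is $z_{t-1}$.

(b) A legal value is within distance $5\gamma$ of $g_t$, and
$$e^{5\gamma}=(1-\alpha/10)^{-5}\le(1-\alpha/2)^{-1}\le1+\alpha.$$

(c) Let $t<t'$ be consecutive changes. The change at $t$ gives $d(z_t,g_t)\le2\gamma$. Since $z_{t'-1}=z_t$, the change at $t'$ gives $d(z_t,g_{t'})>4\gamma-\gamma$. Hence $d(g_t,g_{t'})>\gamma$, so $g_t$ and $g_{t'}$ are far. The claim follows from the definition of $\lambda$. ∎

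It remains to show that all outputs are legal with probability at least $1-\delta$.

### The reflection inequality

**Lemma 2.** *Let $p$ be a probability distribution on $Z$, let $u\ge0$, and let $h:Z\to[e^{-u},1]$. Define probability distributions*
$$q(z)\propto p(z)\,h(z),\qquad q^*(z)\propto p(z)\,(2-h(z)).$$
*Then $q(z)q^*(z)\ge e^{-u^2}p(z)^2$ for all $z$. If $h(z)=1$, then $q(z)q^*(z)\ge p(z)^2$.*

*Proof.* The two normalizing constants are positive and sum to $2$, so their product is at most $1$. With $x=1-h(z)$, this gives
$$q(z)q^*(z)\ge p(z)^2(1-x)(1+x)=p(z)^2(1-x^2).$$
This proves the second claim. For the first, note that
$$0\le x\le1-e^{-u}=\frac{1-e^{-2u}}{1+e^{-u}}\le\tanh u.$$
Therefore $1-x^2\ge1/\cosh^2u\ge e^{-u^2}$. ∎

The loss is quadratic in $u$, which is the source of the square root in the theorem. There is no loss where $h=1$, which is why only changes will be charged.

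### The adversary cannot single out a voter

**Lemma 3.** *Fix a voter $j$. Let $E_j$ be the event that some output is illegal and voter $j$ is wrong in the first round with an illegal output. Then $\Pr[E_j]\le\delta/14$.*

*Proof.* Let $r=(r_1,\dots,r_k)$ be the voters' random tapes. Given $r$ and a history $z_1,\dots,z_{t-1}$, let $p$ be the distribution of $z_t$ in Step 3. Let $q$ be the distribution obtained when voter $j$'s vote is replaced by a vote for $z_{t-1}$. For each fixed history, **$q$ does not depend on $r_j$**.

We can write $q\propto p\,h$ with $e^{-2\eta}\le h\le1$ and $h(z_{t-1})=1$. If $j$ already votes for $z_{t-1}$, take $h\equiv1$. If $j$ votes for $w\neq z_{t-1}$, take
$$h(z_{t-1})=1,\qquad h(w)=e^{-2\eta},\qquad h=e^{-\eta}\text{ elsewhere.}$$
Let $q^*$ be the corresponding distribution from Lemma 2, with $u=2\eta$.

For a sequence $\tau=(z_1,\dots,z_T)$, let $P_r(\tau)$, $Q_r(\tau)$ and $Q_r^*(\tau)$ be the probabilities that the outputs begin with $\tau$ when every round is sampled from $p$, $q$ and $q^*$, respectively. Each is a product of $T$ one-round probabilities.

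Let $B$ be the set of sequences of length at most $m$ whose last output is their only illegal one. This set does not depend on $r$. No member of $B$ is a proper prefix of another, so
$$\sum_{\tau\in B}Q_r(\tau)\le1,\qquad\sum_{\tau\in B}Q^*_r(\tau)\le1.\tag{2}$$

By Lemma 1(c), each $\tau\in B$ has at most $\lambda+2$ changes. Multiply the inequalities of Lemma 2 along $\tau$. Each change loses a factor of at most $e^{4\eta^2}$, and the other rounds lose nothing. Since $\eta^2(\lambda+2)=D$, we get
$$P_r(\tau)\le e^{2D}\sqrt{Q_r(\tau)\,Q_r^*(\tau)}\qquad\text{for all }\tau\in B.\tag{3}$$

Each $\tau$ determines a fixed stream. Let $W_r(\tau)\in\{0,1\}$ indicate that voter $j$, run on that stream, is wrong in the last round of $\tau$. As a function of $r$, the indicator $W_r(\tau)$ depends only on $r_j$, while $Q_r(\tau)$ depends only on the other tapes. By independence, (1) and (2),
$$\mathbb E_r\sum_{\tau\in B}Q_r(\tau)W_r(\tau)=\sum_{\tau\in B}\mathbb E_r[Q_r(\tau)]\;\mathbb E_r[W_r(\tau)]\le e^{-6D}.\tag{4}$$

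Now apply (3) and Cauchy–Schwarz, followed by (4) and (2):
$$
\begin{aligned}
\Pr[E_j]&=\mathbb E_r\sum_{\tau\in B}P_r(\tau)W_r(\tau)\\
&\le e^{2D}\Big(\mathbb E_r\sum_{\tau\in B}Q_r(\tau)W_r(\tau)\Big)^{1/2}\Big(\mathbb E_r\sum_{\tau\in B}Q^*_r(\tau)\Big)^{1/2}\\
&\le e^{2D}e^{-3D}=\delta/14.\qquad∎
\end{aligned}
$$

### Proof of the theorem

If some output is illegal, then one of the following two events occurs.

*Event 1: more than $k/7$ voters are wrong in the first round with an illegal output.* Then more than $k/7$ of the events $E_1,\dots,E_k$ occur. By Lemma 3 and Markov's inequality, this has probability at most $7\cdot\delta/14=\delta/2$.

*Event 2: in some round, at most $k/7$ voters are wrong and yet the output is illegal.* Fix a round, and condition on tapes and earlier outputs for which at most $k/7$ voters are wrong in that round. At least $6k/7$ votes go to legal values. By Lemma 1(a), some legal value receives at least $2k/7$ votes, while each illegal value receives at most $k/7$. So Step 3 outputs an illegal value with probability at most
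$$Ne^{-\eta k/7}\le\frac{\delta}{2m}.$$
Summing over the $m$ rounds, Event 2 has probability at most $\delta/2$.

Thus, with probability at least $1-\delta$, every output is legal. By Lemma 1(b), we then have $z_t\in(1\pm\alpha)g_t$ for all $t\le m$. The space bound was verified in Section 3. ∎

## References

1. A. Hassidim, H. Kaplan, Y. Mansour, Y. Matias, U. Stemmer. *Adversarially robust streaming algorithms via differential privacy.* NeurIPS 2020; arXiv:2004.05975.
2. O. Ben-Eliezer, R. Jayaram, D. P. Woodruff, E. Yogev. *A framework for adversarially robust streaming algorithms.* PODS 2020; arXiv:2003.14265.
3. C. Dwork, M. Naor, O. Reingold, G. Rothblum, S. Vadhan. *On the complexity of differentially private data release: efficient algorithms and hardness results.* STOC 2009.
4. C. Dwork, G. Rothblum, S. Vadhan. *Boosting and differential privacy.* FOCS 2010.
5. C. Dwork, V. Feldman, M. Hardt, T. Pitassi, O. Reingold, A. Roth. *Preserving statistical validity in adaptive data analysis.* STOC 2015.
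6. R. Bassily, K. Nissim, A. Smith, T. Steinke, U. Stemmer, J. Ullman. *Algorithmic stability for adaptive data analysis.* STOC 2016.
7. D. P. Woodruff, S. Zhou. *The adversarial robustness of sketching and streaming algorithms.* arXiv:2607.14432, 2026.
8. E. Gribelyuk, H. Lin, X. Lyu, M. Majid, D. P. Woodruff, H. Yu, S. Zhou. *Adaptive data analysis and adversarial robustness on insertion-deletion streams.* arXiv:2611.08699, 2026.
9. C. Jung, K. Ligett, S. Neel, A. Roth, S. Sharifi-Malvajerdi, M. Shenfeld. *A new analysis of differential privacy's generalization guarantees.* ITCS 2020.
10. E. Cohen, X. Lyu. *The target-charging technique for privacy analysis across interactive computations.* arXiv:2302.11044, 2023.
11. G. Blanc. *Subsampling suffices for adaptive data analysis.* STOC 2023; arXiv:2302.08661.
12. F. McSherry, K. Talwar. *Mechanism design via differential privacy.* FOCS 2007.
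13. V. Feldman, T. Steinke. *Calibrating noise to variance in adaptive data analysis.* COLT 2018.
14. I. Mironov. *Rényi differential privacy.* CSF 2017.
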